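# Sigma model instantons without cutoff: the tau function and the spin correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonov and Orlov wrote the Fateev–Frolov–Schwarz instanton series of the 2D sigma model as a formal two-component KP tau function with divergent terms. We prove that the normalized series has a limit when the ultraviolet cutoff is removed, and that the limit is a tau function entire in the higher times. It admits insertions $|\omega(x_j)|^{2\alpha_j}$ in the whole strip $|\mathrm{Re}\,\alpha_j|<1$, which cannot be widened. For a disc we find it explicitly, as a Schur function series with Bessel coefficients. This gives the Lukyanov–Zamolodchikov constant in the whole strip. We then find the infinite-volume limit of the Green functions of the spin field. In a box of size $R$, two spins at distance $R^\gamma$ have limiting correlation $\frac2\pi\arcsin(1-\gamma)$.

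## 1. Introduction

Our aim is to turn the formal instanton tau function of the O(3) non-linear $\sigma$ model [1] into a convergent one, and to compute Green functions with it. The model describes a unit vector field $\sigma$ on the plane with the action

$$S=\frac1{2f}\int\sum_{a=1}^3(\partial_\mu\sigma^a)^2 .$$

In the coordinate $\omega=(\sigma^1+i\sigma^2)/(1+\sigma^3)$, the instantons of charge $q$ are the rational functions [2]

$$\omega(z)=c\prod_{i=1}^q\frac{z-a_i}{z-b_i}.\tag{1}$$

We put $c=1$.

Antonov and Orlov [1] showed that the sum over instantons is a tau function, either formally or in the presence of cutoffs. They derived bilinear equations for the correlators, but did not remove the cutoffs or evaluate the correlators. We remove the ultraviolet cutoff in Section 3.1 and sum the series for a disc in Section 3.2. In Section 3.3 we also remove the infrared cutoff from the correlators of $\sigma$.

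## 2. The instanton sum and its regularizations

Let the points $a_i,b_i$ range over a bounded open set $D$. According to [3], the instanton average of $\prod_iF(a_i)/F(b_i)$ is $Z[F]/Z[1]$, where

$$Z[F]=\sum_{q\ge0}\frac{K^q}{(q!)^2}\int_{D^{2q}}\det\frac1{a_i-b_j}\,\det\frac1{\bar a_i-\bar b_j}\,\prod_{i=1}^q\frac{F(a_i)}{F(b_i)}\,d^2a_i\,d^2b_i .\tag{2}$$

Here $K>0$, and we write $m=2\pi\sqrt K$. Every term with $q\geq1$ diverges.

The sum (2) describes a two-component Coulomb gas. Its relation to fermions of mass $m$ is classical [3–5], and lattice Coulomb gases were related to soliton tau functions in [6]. The free energy in a disc was expressed through Bessel functions in [7]. Ferrero and Téllez [8] added a central hard-core charge $\alpha$ and found a term $\alpha^2\log mR$.

The strongest rigorous results known to us concern the equivalent sine-Gordon model. Bauerschmidt and Webb [9] proved its correspondence with massive fermions; see also [10]. Bauerschmidt, Mason and Webb [11] identified its neutral fractional correlators with Sato–Miwa–Jimbo tau functions and proved the one-point formula of Lukyanov and Zamolodchikov [12]. They treat real charges in $(-\frac12,\frac12)$ and leave larger and complex charges open. These rigorous works do not treat the field $\sigma$.

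**Regularization.** We use the two regularizations of [1].

(A) Replace $a_i-b_j$ by $a_i-b_j-\epsilon$, and $\bar a_i-\bar b_j$ by $\bar a_i-\bar b_j+\epsilon$.

(B) Take a square grid of spacing $h$ and keep the cells contained in $D$. The $a_i$ run over their lower left corners. The $b_i$ run over these corners shifted by $\kappa h$, with $\kappa$ fixed in the open unit square. Each integral becomes $h^2$ times a sum. We call the result $Z_h[F]$.

In both cases $K$ stays fixed. The one-instanton integral diverges only logarithmically, and the rescaling of $K$ suggested in [1] is not needed.

**Insertions.** Fix distinct points $x_1,\dots,x_N\in D$ and let

$$F(z)=e^{\theta(z)}\prod_{j=1}^N|z-x_j|^{2\alpha_j}e^{ik_j\arg(z-x_j)},\qquad |\mathrm{Re}\,\alpha_j|<1,\quad k_j\in\mathbb Z,\tag{3}$$

where $\theta$ is a complex Lipschitz function on $\bar D$. The product over $j$ inserts $\prod_j|\omega(x_j)|^{2\alpha_j}e^{ik_j\arg\omega(x_j)}$ into the average.

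In (B) we position each grid so that the $x_j$ are at distance at least $\delta h$ from all sites, with $\delta>0$ fixed. An area count shows that this is possible if $2N\pi\delta^2<1$.

## 3. Tau functions

### 3.1 Two-component KP without the ultraviolet cutoff

Split $F=F_1F_2$ in any way into two functions of the form (3) with $|\mathrm{Re}\,\alpha_j|<\frac12$. Define operators on $L^2(D)$ by the kernels

$$C(a,b)=\frac1{a-b},\qquad A(a,b)=\frac{F_1(a)}{F_1(b)}\frac1{a-b},\qquad B(b,a)=\frac{F_2(a)}{F_2(b)}\frac1{\bar a-\bar b}.$$

We write $\mathfrak S_p$ for the Schatten classes and $\det_2$ for the Carleman determinant.

**Statement 1.** *The limit $\tau[F]=\lim_{h\to0}Z_h[F]/Z_h[1]$ exists, and*

$$\tau[F]=\exp\left(K\int_{D^2}\frac{F(a)/F(b)-1}{|a-b|^2}\,d^2a\,d^2b\right)\frac{\det_2(1+KAB)}{\det_2(1+KCC^*)} .\tag{4}$$

*The integral converges absolutely. The limit is holomorphic in the $\alpha_j$ and in parameters entering $\theta$ linearly, and the convergence is locally uniform in them. For $N=0$, regularization (A) has the same limit.*

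The proof is in Section 5. It shows that all ultraviolet divergences of (2) combine into one factor that does not depend on $F$.

**Bilinear equations.** Let $F_0$ be of the form (3). For two independent sets of times, finitely many of them nonzero, put

$$F(z)=F_0(z)\,e^{V(z,t)+V(\bar z,\tilde t)},\qquad V(z,t)=\sum_{k>0}t_kz^k .\tag{5}$$

In the notation of [1], $t=\mathbf t^{(1)}_+$ and $\tilde t=-\mathbf t^{(2)}_+$.

The hierarchy also involves configurations with $q+n$ zeros and $q$ poles. Let $Z_{h,n}$ be the lattice sum over these configurations, and over $q$, with the weight

$$\frac{K^{q+n/2}}{q!\,(q+n)!}\left|\frac{\prod_{i<j}(a_i-a_j)\prod_{i<j}(b_i-b_j)}{\prod_{i,j}(a_i-b_j)}\right|^2\frac{\prod_iF(a_i)}{\prod_jF(b_j)} .$$

**Statement 2.** *For every $n\in\mathbb Z$ the limit $\tau_n(t,\tilde t)=\lim_{h\to0}Z_{h,n}/Z_h[1]$ exists and is entire in the times. With $[z^{-1}]=(z^{-k}/k)_{k>0}$ and integration over a large circle,*

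$$\begin{aligned}&\oint z^{n-n'}e^{V(z,t-t')}\,\tau_n(t-[z^{-1}],\tilde t)\,\tau_{n'}(t'+[z^{-1}],\tilde t')\,dz\\
&\quad=\oint z^{n'-n-2}e^{V(z,\tilde t'-\tilde t)}\,\tau_{n+1}(t,\tilde t+[z^{-1}])\,\tau_{n'-1}(t',\tilde t'-[z^{-1}])\,dz .\end{aligned}\tag{6}$$

This is the bilinear identity of the two-component KP hierarchy [13] in its Toda lattice form. The proof is in Section 6.

### 3.2 The tau function of a disc

Let $D=\{|z|<R\}$ and $F_0=|z|^{2\alpha}$. We write partitions in Frobenius notation, $\lambda=(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$. Below, $s_\lambda$ is the Schur function, $I_\nu$ the modified Bessel function and $G$ the Barnes function.

**Statement 3.** *For $|\mathrm{Re}\,\alpha|<1$,*

$$\tau_0(t,\tilde t)=\mathcal N(\alpha)\sum_\lambda R^{2|\lambda|}\prod_{i=1}^d\frac{I_{p_i+1+\alpha}(mR)\,I_{q_i+1-\alpha}(mR)}{I_{p_i+\alpha}(mR)\,I_{q_i-\alpha}(mR)}\;s_\lambda(t)\,s_\lambda(\tilde t),\tag{7}$$

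*where*

$$\mathcal N(\alpha)=\big\langle|\omega(0)|^{2\alpha}\big\rangle=\prod_{n\ge0}\frac{\Gamma(n+1+\alpha)\Gamma(n+1-\alpha)}{(n!)^2}\,\frac{I_{n+\alpha}(mR)\,I_{n-\alpha}(mR)}{I_n(mR)^2}.\tag{8}$$

*As $mR\to\infty$, locally uniformly in the strip,*

$$\mathcal N(\alpha)=\frac{(mR/2)^{\alpha^2}}{G(1+\alpha)\,G(1-\alpha)}\left(1+O\Big(\frac1{mR}\Big)\right).\tag{9}$$

Thus the instanton sum in a disc is a tau function of hypergeometric type in the sense of [14]. The coefficient of $R^{\alpha^2}$ in (9) is the Lukyanov–Zamolodchikov constant. We derive (7) and (8) here, and (9) in Section 4.

**Zero times.** Take $F_1=F_2=|z|^\alpha$ and call the corresponding operators $A_0,B_0$. We expand $1/(a-b)$ in powers of $a/b$ or $b/a$, whichever is smaller in modulus. Then $A_0$ lowers the angular momentum by one and $B_0$ raises it by one.

On functions $|z|^\alpha z^ny(|z|)$ with $n\ge0$, the operator $KA_0B_0$ acts as

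$$(T_\nu y)(r)=m^2\int_r^R\rho^{-2\nu-1}\int_0^\rho s^{2\nu+1}y(s)\,ds\,d\rho,\qquad \nu=n+\alpha .$$

In this sector both factors are Hilbert–Schmidt, since $\mathrm{Re}\,\nu>-1$. For increasing sequences, $\det(\mathbf 1_{s_i<\rho_j})$ is the indicator of $s_1<\rho_1<s_2<\dots<\rho_k$. Relation (16) of Section 4 therefore gives

$$\det(1+T_\nu)=\sum_{k\ge0}m^{2k}\int\limits_{0<s_1<\rho_1<\dots<\rho_k<R}\prod_{i=1}^k\Big(\frac{s_i}{\rho_i}\Big)^{2\nu+1}ds_i\,d\rho_i=E_\nu(mR),$$

$$E_\nu(x):=\sum_{k\geq0}\frac{(x/2)^{2k}}{k!\,(\nu+1)_k}=\Gamma(\nu+1)(x/2)^{-\nu}I_\nu(x).$$

In the sector of angular momentum $-n-1$ the roles of $a$ and $b$ are exchanged, and we get the same determinant with $\nu=n-\alpha$.

The angular mean of $|a-b|^{-2}$ over circles of radii $s<\rho$ is $\sum_ns^{2n}\rho^{-2n-2}$. Hence the exponent in (4) equals

$$\sum_{n\ge0}(\mathrm{Tr}\,T_{n+\alpha}+\mathrm{Tr}\,T_{n-\alpha}-2\,\mathrm{Tr}\,T_n).$$

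It restores the traces removed by $\det_2$, so $\mathcal N=\prod_nE_{n+\alpha}E_{n-\alpha}/E_n^2$. This is (8). No factor vanishes (Section 4), so $1+KA_0B_0$ is invertible.

**Higher times.** Take $F_1=|z|^\alpha e^{V(z,t)}$ and $F_2=|z|^\alpha e^{V(\bar z,\tilde t)}$. Put

$$u_p=|z|^\alpha z^p,\qquad v_q=|z|^{-\alpha}z^q,\qquad H_{pq}=(-1)^qs_{(p|q)}(t).$$

A tilde will denote the same objects with $\bar z$ and $\tilde t$. By (18),

$$A(a,b)=A_0(a,b)+\sum_{p,q} H_{pq}u_p(a)v_q(b),\qquad B(b,a)=B_0(b,a)+\sum_{p,q}\tilde H_{pq}\tilde u_p(a)\tilde v_q(b).$$

The corrections are of trace class, because $H_{pq}$ and $\tilde H_{pq}$ are Taylor coefficients of entire functions. Set

$$M=\begin{pmatrix}1&\sqrt KA\\-\sqrt KB&1\end{pmatrix}=\begin{pmatrix}1&\sqrt KA\\0&1\end{pmatrix}\begin{pmatrix}1+KAB&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\sqrt KB&1\end{pmatrix},$$

and let $M_0$ be its value at zero times. By (4), (17) and this factorization, $\tau_0/\mathcal N=\det(MM_0^{-1})$. To evaluate this determinant we need the matrix elements of $M_0^{-1}$ between the vectors $(u_p,0)$, $(0,\tilde v_q)$ and the covectors $(\tilde u_p,0)$, $(0,v_q)$.

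The off-diagonal blocks contribute zero, since the integrands have angular momentum $\pm(p+q+1)$. The diagonal blocks are $(1+KA_0B_0)^{-1}$ and $(1+KB_0A_0)^{-1}$. By rotation invariance they give diagonal matrices $\mu$ and $\mu'$.

The function $y(r)=E_\nu(mr)$ satisfies $(r^{2\nu+1}y')'=m^2r^{2\nu+1}y$. Hence $(1+T_\nu)y=y(R)$. With $\nu=p+\alpha$ we obtain

$$\mu_p=\int_D\tilde u_p\,(1+KA_0B_0)^{-1}u_p=\frac{2\pi}{y(R)}\int_0^Rr^{2\nu+1}y\,dr=\frac{R^{2\nu+1}}{\sqrt K}\,\frac{I_{\nu+1}(mR)}{I_\nu(mR)} .$$

The reflection $z\to\bar z$, $\alpha\to-\alpha$ shows that $\mu'_q$ is the same expression with $\nu=q-\alpha$. Therefore

$$\tau_0/\mathcal N=\det\big(1+KH\mu'\tilde H^{T}\mu\big).$$

The Cauchy–Binet expansion and Giambelli's formula turn this into (7).

**Remark.** The strip cannot be widened. The factor $E_{-\alpha}$ makes (8) tend to $+\infty$ as $\alpha\uparrow1$. By Hölder's inequality, the lattice averages of $|\omega(0)|^{2\alpha}$ then diverge for every real $\alpha\geq1$. The same holds for $\alpha\le-1$.

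### 3.3 Green functions of the spin field

Regularization (B) defines a probability measure. For imaginary $\alpha_j$ and $\theta=0$, Statement 1 gives convergence of the joint characteristic function of $\log|\omega(x_j)|$ and $\arg\omega(x_j)$, with a continuous limit. By Lévy's theorem the spins $\sigma(x_j)$ have a limiting joint law as $h\to0$. We denote its averages by $\langle\cdot\rangle_D$.

Let $D=R\,D_1$, where $D_1$ is a bounded simply connected Lipschitz domain, for instance the square used in [1]. Let the distinct points $x_j$ depend on $R$, with $x_j/R$ in a fixed compact subset of $D_1$. Suppose that the limits

$$\gamma_{ij}=\lim_{R\to\infty}\frac{\log(2+m|x_i-x_j|)}{\log mR}\in[0,1]$$

exist. They always do along a subsequence.

**Statement 4.** *As $R\to\infty$, the variables $(\frac12\log mR)^{-1/2}\log|\omega(x_j)|$ converge jointly in law to centred Gaussian variables $\xi_j$ with covariance $1-\gamma_{ij}$. Moreover,*

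$$\lim_{R\to\infty}\Big\langle\prod_{j=1}^N\sigma^{a_j}(x_j)\Big\rangle_D=\prod_{j=1}^N\delta_{a_j,3}\;\mathbb E\prod_{j=1}^N\mathrm{sign}\,\xi_j .\tag{10}$$

*In particular,*

$$\lim_{R\to\infty}\big\langle\sigma(x_1)\cdot\sigma(x_2)\big\rangle_D=\frac2\pi\arcsin(1-\gamma_{12}).\tag{11}$$

At any fixed distance the limit (11) equals $1$.

**Densities.** For the proof we choose the unit of length so that $m=1$. Let $f$ be a real Lipschitz function plus a real combination of the functions $\log|z-x_j|$. Its pairing with the charge density is

$$L(f)=\sum_i\big(f(a_i)-f(b_i)\big).$$

By Statement 1, any finite family of such variables has a limiting law as $h\to0$, with $\langle e^{\zeta L(f)}\rangle_D=\tau[e^{\zeta f}]$ for small $\zeta$. Exchanging $a$ and $b$ in (4) shows that $\tau[F]=\tau[1/F]$, so $L(f)$ has mean zero.

In Section 7 we prove three estimates, with constants independent of $R\ge1$. In them $f$ is defined on the whole plane, has compact support, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb C)$. The first is

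$$\mathrm{Var}\,L(f)\lesssim\|\nabla f\|_2^2,\qquad\text{and}\qquad \mathrm{Var}\,L(f)\lesssim\|\nabla f\|_{3/2}^2\ \text{ if }\ \mathrm{supp}f\subset D.\tag{12}$$

The other two hold for smooth $f$ supported in $R\Sigma$, where $\Sigma\subset D_1$ is a fixed compact set:

$$\mathrm{Var}\,L(f)=\frac{1+O(R^{-1})}{4\pi}\|\nabla f\|_2^2+O\big(\|\nabla^2f\|_2^2\big),\tag{13}$$

$$|\mathrm{cum}_k\,L(f)|\le(k-1)!\,\big(\mathrm{const}\,\|\nabla f\|_3\big)^k,\qquad k\ge3,\tag{14}$$

where $\mathrm{cum}_k$ is the $k$th cumulant.

**Derivation of (10) and (11).** Let $\ell$ be a smooth real function equal to $\log|z|$ for $|z|\ge1$. Choose $\psi\in C_c^\infty(D_1)$ equal to $1$ near the compact set containing the $x_j/R$. Choose $\psi_1\in C^\infty_c(\mathbb C)$ equal to $1$ on $\bar D_1$. For large $R$ we have on $D$

$$\log\frac{|z-x_j|}R=f_j+f_j^{\rm uv}+f_j^{\rm ir},\tag{15}$$

where

$$\begin{aligned}f_j&=\psi(z/R)\,\big(\ell(z-x_j)-\log R\big),\\ f_j^{\rm uv}&=\log|z-x_j|-\ell(z-x_j),\\ f_j^{\rm ir}&=(\psi_1-\psi)(z/R)\,\log\big(|z-x_j|/R\big) .\end{aligned}$$

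Applying $L$ to the left side of (15) gives $\log|\omega(x_j)|$.

The norms $\|\nabla f_j^{\rm uv}\|_{3/2}$ and $\|\nabla f^{\rm ir}_j\|_2$ stay bounded. By (12), these two terms have bounded variance and disappear after division by $\sqrt{\log R}$.

The norms $\|\nabla f_j\|_3$ and $\|\nabla^2f_j\|_2$ also stay bounded. The function $\Delta\ell$ is supported in the unit disc and has integral $2\pi$. Where $\psi(z/R)$ varies, $f_i=O(1)$ and $\Delta f_j=O(R^{-2})$. Hence

$$\int\nabla f_i\cdot\nabla f_j=-\int f_i\,\Delta f_j=2\pi\log\frac R{2+|x_i-x_j|}+O(1).$$

By (13) and polarization, the covariances of the variables $(\frac12\log R)^{-1/2}L(f_j)$ tend to $1-\gamma_{ij}$. By (14), all higher cumulants of their linear combinations tend to zero. This proves the Gaussian limit.

Finally,

$$\sigma^3=-\tanh\log|\omega|,\qquad |\sigma^1+i\sigma^2|=1/\cosh\log|\omega| .$$

Each $\xi_j$ is almost surely nonzero. The vectors $\sigma(x_j)$ therefore converge jointly in law to $(0,0,-\mathrm{sign}\,\xi_j)$. They are bounded and the law of $\xi$ is symmetric, so (10) follows. Sheppard's formula for the signs of two Gaussian variables gives (11).

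**Remark.** Giving $c$ in (1) any fixed distribution on $\mathbb C\setminus\{0\}$ only adds $\log|c|$ to $\log|\omega|$. This does not change Statement 4.

## 4. Appendix. Determinants, Schur functions and Bessel functions

The operator facts we use can be found in [15]. For Hilbert–Schmidt kernels,

$$\det(1+KAB)=\sum_{q\ge0}\frac{K^q}{(q!)^2}\int\det A(a_i,b_j)\,\det B(b_j,a_i).\tag{16}$$

The function $\det_2(1+X)$ is holomorphic on $\mathfrak S_2$ and equals $e^{-\mathrm{Tr}X}\det(1+X)$ on $\mathfrak S_1$. It is nonzero exactly when $1+X$ is invertible. If $X-X_0\in\mathfrak S_1$ and $1+X_0$ is invertible, then

$$e^{\mathrm{Tr}(X-X_0)}\,\frac{\det_2(1+X)}{\det_2(1+X_0)}=\det\big((1+X)(1+X_0)^{-1}\big).\tag{17}$$

The hook expansion and Giambelli's formula [16] read

$$\frac{e^{V(a,t)-V(b,t)}-1}{a-b}=\sum_{p,q\ge0}(-1)^qs_{(p|q)}(t)\,a^pb^q,\qquad s_\lambda=\det s_{(p_i|q_j)}.\tag{18}$$

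**Absence of zeros.** Let $x>0$ and $\mathrm{Re}\,\nu>-1$. Multiply the recurrence $I_\nu-I_{\nu+2}=\frac{2(\nu+1)}xI_{\nu+1}$ by $\overline{I_{\nu+1}}$, take real parts and sum over $\nu,\nu+1,\dots$. The sum telescopes:

$$\mathrm{Re}\big(I_\nu\overline{I_{\nu+1}}\big)=\frac2x\sum_{k\ge1}\mathrm{Re}(\nu+k)\,|I_{\nu+k}|^2>0 .$$

Hence $I_\nu(x)\ne0$.

**Derivation of (9).** Put $x=mR$, $S_n=\sqrt{n^2+x^2}$ and $w_n=\mathrm{arsinh}(n/x)$. In the integral

$$I_\nu(x)=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}e^{x\cosh w-\nu w}\,dw$$

we take the contour made of the segment $[w_n-i\pi,w_n+i\pi]$ and two horizontal rays. On the rays, $x\cosh(w_n+u\pm i\pi)\le-S_n\cosh u$. Therefore

$$I_{n+\alpha}(x)=\frac{e^{S_n-(n+\alpha)w_n}}{2\pi}\left[\int_{-\pi}^\pi e^{S_n(\cos\varphi-1)+in(\sin\varphi-\varphi)}e^{-i\alpha\varphi}\,d\varphi+O(e^{-S_n})\right].$$

Since $0\le n/S_n\le1$, Laplace's method with $\varphi=u/\sqrt{S_n}$ is uniform in $n$. Terms odd in $u$ integrate to zero. The first three normalized moments of $\varphi$ for the weight with $\alpha=0$ are thus

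$$O(S_n^{-1}),\qquad S_n^{-1}+O(S_n^{-2}),\qquad O(S_n^{-2}),$$

and the fourth absolute moment is $O(S_n^{-2})$. Expanding $e^{\mp i\alpha\varphi}$ gives, uniformly in $n\ge0$ for large $x$,

$$\frac{I_{n+\alpha}I_{n-\alpha}}{I_n^2}=\exp\Big(-\frac{\alpha^2}{S_n}+O(S_n^{-2})\Big).$$

Now $\sum_{n<n_0}S_n^{-1}=\mathrm{arsinh}(n_0/x)+O(1/x)$ and $\sum_nS_n^{-2}=O(1/x)$. The Gamma factors of (8) with $n<n_0$ have the product

$$\frac{G(n_0+1+\alpha)\,G(n_0+1-\alpha)}{G(n_0+1)^2\,G(1+\alpha)\,G(1-\alpha)}\sim\frac{n_0^{\alpha^2}}{G(1+\alpha)\,G(1-\alpha)} .$$

Letting $n_0\to\infty$ gives (9).

## 5. Appendix. Convergence of the regularized sums

**Regularization (B).** Let $z'$ and $z''$ be the $a$-site and the $b$-site of the cell containing $z$. Put $A_h(a,b)=A(a',b'')$ and $B_h(b,a)=B(b'',a')$ on the retained cells, and zero elsewhere. By (16),

$$Z_h[F]=e^{K\,\mathrm{Tr}A_hB_h}\,{\det}_2(1+KA_hB_h).\tag{19}$$

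The kernels converge almost everywhere, so it remains to find majorants independent of $h$. We have

$$|a'-b''|\gtrsim\max(h,|a-b|),\qquad |z'-x_j|\asymp|z''-x_j|\asymp\max(h,|z-x_j|).$$

The ratio $\max(h,r)/\max(h,\rho)$ lies between $1$ and $r/\rho$. Thus, for some $0<\beta<1$ and for $i=1,2$,

$$\left|\frac{F_i(a')}{F_i(b'')}\right|\lesssim W(a,b):=\prod_j\max\left(\frac{|a-x_j|}{|b-x_j|},\frac{|b-x_j|}{|a-x_j|}\right)^\beta .$$

Let $d(z)=\min(1,|z-x_1|,\dots,|z-x_N|)$. Call a pair $(a,b)$ *near* if $|a-b|\le\frac12\min(d(a),d(b))$, and *far* otherwise. On near pairs $W$ is bounded. On far pairs,

$$\int_{\rm far}\frac{W^2}{|a-b|^2}\,d^2a\,d^2b<\infty .\tag{20}$$

To check (20), suppose first that both points lie in a small disc about one $x_j$, at distances $r\le\rho$ from it. Then $|a-b|\ge\max(r/2,\rho-r)\geq\rho/3$. The integral $\int_{r<\rho}(\rho/r)^{2\beta}\rho^{-2}\,r\,dr\,\rho\,d\rho$ converges because $\beta<1$. On the remaining far pairs $|a-b|$ is bounded below, and $W^2\lesssim d(a)^{-2\beta}d(b)^{-2\beta}$ is integrable.

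*The determinants.* By (20), the majorant $W/|a-b|$ is at most a multiple of $1/|a-b|$ plus a Hilbert–Schmidt kernel. The kernel $1/|a-b|$ belongs to $\mathfrak S_4$, since its operator square has only a logarithmic singularity. The fourth power of the $\mathfrak S_4$ norm is an integral of a product of four kernels, so dominated convergence gives $A_h\to A$ and $B_h\to B$ in $\mathfrak S_4$. Hence $A_hB_h\to AB$ in $\mathfrak S_2$, and the Carleman determinants converge.

*The traces.* The traces in (19) for $F$ and for $1$ differ by the integral of

$$\frac{F(a')/F(b'')-1}{|a'-b''|^2}.\tag{21}$$

On far pairs, (20) provides an integrable majorant. On near pairs we have

$$|F(a')/F(b'')-1|\lesssim|a'-b''|/d(a).$$

Indeed, fix a small $\delta_1>0$. If $|a'-b''|\ge\delta_1d(a)$, the bound holds because $W$ is bounded. Otherwise $h\lesssim\delta_1d(a)$, so both sites lie within $d(a)/2$ of $a$. There $\log F$ has Lipschitz constant $O(1/d(a))$.

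Thus (21) is $O\big(1/(d(a)|a-b|)\big)$ on near pairs, which is integrable over them. Dominated convergence proves (4). All bounds are locally uniform in the parameters, so Vitali's theorem gives holomorphy and locally uniform convergence.

**Regularization (A).** Let $N=0$, and let $A_\epsilon,B_\epsilon$ be the kernels with shifted denominators. Translations are strongly continuous, and the Cauchy operator on a larger disc lies in $\mathfrak S_4$. Hence $A_\epsilon\to A$ and $B_\epsilon\to B$ in $\mathfrak S_4$.

Expand the determinants in (2) into cycles. The cycle of length two gives an absolutely convergent integral $p_\epsilon[F]$. A cycle of length $2k\ge4$ gives $\mathrm{Tr}(A_\epsilon B_\epsilon)^k$. So (2) is the Taylor series in $K$ of the entire function $e^{Kp_\epsilon[F]}\det_2(1+KA_\epsilon B_\epsilon)$.

With $u=a-b$, the integrand of $p_\epsilon[F]-p_\epsilon[1]$ is bounded by a multiple of

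$$\frac{2|u|}{|u-\epsilon||u+\epsilon|}\le\frac1{|u-\epsilon|}+\frac1{|u+\epsilon|}.$$

This family is uniformly integrable, and the limit is again (4).

## 6. Appendix. Proof of the bilinear identity

Let $n>0$. By (16) and the Cauchy–Vandermonde determinant, $K^{-n/2}Z_{h,n}$ is the coefficient of $\zeta^n$ in $\det(1+KA_hB_h+\zeta U_h)$. Here $U_h$ is the kernel

$$\sum_{k=0}^{n-1}F_1(z_1)z_1^k\,F_2(z_2)\bar z_2^k$$

evaluated at $a$-sites. Its factors converge in $L^2(D)$, since $|F_i(z')|\lesssim d(z)^{-\beta}$. So $U_h$ converges in trace norm, and Section 5 gives the locally uniform convergence of $Z_{h,n}/Z_h[1]$. For $n<0$ we exchange $a$ and $b$. The shifts by $[z^{-1}]$ change $\theta$ by a Lipschitz function holomorphic in $z$, so the convergence is also uniform on the contour.

It is therefore enough to verify (6) on the lattice. This is the case considered in [1]; we give a direct check in our conventions.

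For a configuration of any charge put $\omega(z)=\prod(z-a_i)/\prod(z-b_j)$ and $\omega^*(z)=\overline{\omega(\bar z)}$. Let $\{\cdot\}_n$ denote the sum $Z_{h,n}$ with an insertion, and let a prime indicate the times $t',\tilde t'$. The two integrands in (6) are

$$e^{V(z,t-t')}\{\omega(z)\}_n\{1/\omega(z)\}'_{n'}\qquad\text{and}\qquad e^{V(z,\tilde t'-\tilde t)}\{1/\omega^*(z)\}_{n+1}\{\omega^*(z)\}'_{n'-1}.$$

Their poles are simple. They lie at the sites $y$ and at the points $\bar y$, respectively.

Adding a zero at $y$ multiplies the weight of a configuration by $\sqrt Kh^2F(y)|\omega(y)|^2$. Adding a pole multiplies it by $\sqrt Kh^2F(y)^{-1}|\omega(y)|^{-2}$. Consequently, for an $a$-site both residues equal

$$\sqrt Kh^2F_0(y)\,e^{V(y,t)+V(\bar y,\tilde t')}\,\{\omega(y)\}_n\,\{\overline{\omega(y)}\}'_{n'-1}.$$

For a $b$-site both equal

$$\sqrt Kh^2F_0(y)^{-1}e^{-V(y,t')-V(\bar y,\tilde t)}\,\{1/\overline{\omega(y)}\}_{n+1}\,\{1/\omega(y)\}'_{n'} .$$

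Summing over the sites proves (6).

## 7. Appendix. Cumulants of the charge density

Here $m=1$ and $D=RD_1$ with $R\ge1$. Put

$$\mathcal C=C/\pi,\qquad X_0=KCC^*=\tfrac14\mathcal C\mathcal C^*,\qquad Y=(1+X_0)^{-1},\qquad w=\bar\partial f .$$

For $\eta\in L^2(D)$, the Cauchy integral $u=\mathcal C\eta$ is defined on the whole plane. It vanishes at infinity and satisfies $\bar\partial u=\eta$ and $\|\nabla u\|_2=2\|\eta\|_2$.

We use an extension operator $H^1(D)\to H^1(\mathbb C)$ and the trace map $H^1(D)\to L^2(\partial D)$. By rescaling from $D_1$, both have norms bounded uniformly in $R\geq1$.

**A formula for the variance.** Take $F_1=e^{\zeta f}$ and $F_2=e^{\zeta'f}$ in (4). The kernel

$$J(a,b)=\frac{f(a)-f(b)}{\pi(a-b)}$$

is Hilbert–Schmidt: it is $O(1/d(a))$ on near pairs and $O(W/|a-b|)$ on far pairs. The mixed derivative of $\log\tau$ at $\zeta=\zeta'=0$ gives

$$\begin{aligned}\mathrm{Var}\,L(f)&=\tfrac14\mathrm{Tr}\,YJJ^*-\tfrac1{16}\mathrm{Tr}\,YJ\mathcal C^*Y\mathcal CJ^*\\&=4\,\mathrm{Tr}\,(4+\mathcal C\mathcal C^*)^{-1}J\,(4+\mathcal C^*\mathcal C)^{-1}J^* .\end{aligned}$$

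Let $\mathcal H$ be the Hilbert space of the functions $u=\mathcal C\eta$ with the norm

$$\|u\|_{\mathcal H}^2=\int_{\mathbb C}|\nabla u|^2+\int_D|u|^2=\big(\eta,(4+\mathcal C^*\mathcal C)\eta\big)=\big(\bar\eta,(4+\mathcal C\mathcal C^*)\bar\eta\big).$$

The Cauchy kernel is antisymmetric. So for $u=\mathcal C\eta$ and $v=\mathcal C\eta'$ we have

$$\int_D\eta'J\eta=\int_{\mathbb C} f\,\bar\partial(uv)=-\int_{\mathbb C}wuv.$$

For a Hilbert space $E$ of functions with orthonormal basis $e_k$, put $Q_E(w)=\sum_{k,l}|\int we_ke_l|^2$. This is the squared Hilbert–Schmidt norm of the bilinear form $\int wuv$ on $E$. We have shown that

$$\mathrm{Var}\,L(f)=4\,Q_{\mathcal H}(w).\tag{22}$$

If a linear map $T:E\to E'$ carries one such form to another, then $Q_E\le\|T\|^4Q_{E'}$.

For the Sobolev space $H^1=H^1(\mathbb C)$,

$$Q_{H^1}(w)=\iint w(a)\,\overline{w(b)}\,g(a-b)^2\,d^2a\,d^2b,\tag{23}$$

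where $g$ is the kernel of $(1-\Delta)^{-1}$. It has a logarithmic singularity, decays exponentially, and satisfies $\int g^2=1/4\pi$.

**Derivation of (12).** Split $w$ into its parts $w_{\rm in}$ and $w_{\rm out}$ inside and outside $D$. The extension operator, (23) and Young's inequality give

$$Q_{\mathcal H}(w_{\rm in})\lesssim Q_{H^1}(w_{\rm in})\lesssim\|w_{\rm in}\|_r^2,\qquad r=\tfrac32,\ 2 .$$

For the outer part, let $\phi$ map the unit disc conformally onto the exterior of $D$, with $\phi(0)=\infty$. Since $\partial D$ is a rectifiable Jordan curve, $z^2\phi'(z)$ lies in the Hardy class of exponent one [17].

Bounded $\eta$ are dense in $L^2(D)$. For them $u=\mathcal C\eta$ is continuous, holomorphic outside $\bar D$ and zero at infinity. Hence $Tu=(u\circ\phi)\sqrt{\phi'}$ lies in the Hardy space of exponent two, with norm $\|u\|_{L^2(\partial D)}\lesssim\|u\|_{\mathcal H}$.

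The map $T$ carries the form with density $w_{\rm out}$ to the form with density $\hat w=(w\circ\phi)\overline{\phi'}$ on the unit disc, and $\|\hat w\|_2=\|w_{\rm out}\|_2$. In the basis $z^k/\sqrt{2\pi}$, the squared Hilbert–Schmidt norm of the latter form is

$$\frac1{4\pi^2}\sum_{n\ge0}(n+1)\Big|\int_{|z|<1}\hat w\,z^n\,d^2z\Big|^2\le\frac{\|\hat w\|^2_2}{4\pi}$$

by Bessel's inequality. Thus $Q_{\mathcal H}(w_{\rm out})\lesssim\|w_{\rm out}\|_2^2$, and (12) follows from (22).

**Derivation of (13).** Choose a smooth $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\lesssim1/R$, supported in $D$ and equal to $1$ on $R\Sigma$. Multiplication by $\chi$ preserves the form $\int wuv$. It maps $\mathcal H\to H^1$ and $H^1\to\mathcal H$, with norms at most $1+O(1/R)$. Hence $Q_{\mathcal H}(w)=(1+O(1/R))\,Q_{H^1}(w)$. By (23),

$$Q_{H^1}(w)=\frac{\|w\|_2^2}{4\pi}-\frac12\iint|w(a)-w(b)|^2g(a-b)^2\,d^2a\,d^2b=\frac{\|\nabla f\|_2^2}{16\pi}+O\big(\|\nabla^2f\|_2^2\big).$$

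Together with (22), this is (13).

**Derivation of (14).** The Kato–Seiler–Simon inequality [15] states that $\|w(1-\Delta)^{-1/2}\|_{\mathfrak S_3}\lesssim\|w\|_3$. With the extension operator it gives

$$\|wT\|_{\mathfrak S_3}\lesssim\|w\|_3\,\|T\|_{L^2(D)\to H^1(D)} .\tag{24}$$

In particular, $\mathcal C\in\mathfrak S_3$.

Now take $F_1=e^{\zeta f}$ and $F_2=1$, and put $P=\mathcal Cw$. The function $u=e^{\zeta f}\mathcal C(e^{-\zeta f}\eta)$ solves $\bar\partial u=\zeta wu+\eta$ and vanishes at infinity. So for small $\zeta$,

$$X:=KAB=(1-\zeta P)^{-1}X_0 .$$

The difference $X-X_0$ contains three factors from $\mathfrak S_3$ and is of trace class. Its kernel is continuous, because $A-C$ is bounded and continuous off the diagonal. Its trace is therefore the integral over the diagonal, which is the exponent in (4). By (17),

$$\log\tau[e^{\zeta f}]=\log\det\big((1-\zeta P)^{-1}(1-\zeta PY)\big)=\sum_{k\ge1}\frac{\zeta^k}k\,\mathrm{Tr}\big(P^k-(PY)^k\big).$$

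The operator $P$ has no nonzero eigenvalue. Indeed, if $u=\zeta Pu$ for some $\zeta\in\mathbb C$, then $e^{-\zeta f}u$ extends to an entire function vanishing at infinity, so $u=0$. By Lidskii's theorem, $\mathrm{Tr}\,P^k=0$ for $k\ge3$. This is the vanishing of higher massless loops familiar from the Schwinger model [18]. Hence

$$\mathrm{cum}_k\,L(f)=-(k-1)!\;\mathrm{Tr}\,(wY\mathcal C)^k,\qquad k\ge3 .$$

Finally, $Y\mathcal C=\mathcal C(1+\frac14\mathcal C^*\mathcal C)^{-1}$. This gives $\|Y\mathcal C\eta\|\le\|\eta\|$ and $\|\nabla Y\mathcal C\eta\|\le2\|\eta\|$ in $L^2(D)$, for every $R$. So (24) yields $\|wY\mathcal C\|_{\mathfrak S_3}\lesssim\|\nabla f\|_3$ uniformly in $R$, which proves (14).

## 8. Discussion

After division by one constant, the singular tau function of [1] has a limit that is an entire tau function. In a disc this limit is the explicit series (7).

Formula (9) gives the constant of [12] for all complex $\alpha$ with $|\mathrm{Re}\,\alpha|<1$, the full range predicted there at the free fermion point. The proof in [11] covers real $|\alpha|<\frac12$. The two settings differ: [11] works with the infinite-volume sine-Gordon measure, while we take the limit of the disc average divided by $R^{\alpha^2}$. We have not extended the multipoint identification of [11] to complex charges.

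The mass $m$ of the instanton gas has been offered as an explanation of the mass gap of the $\sigma$ model [3, 19], and charge correlations do decay exponentially [9]. Statement 4 shows that the spin correlations do not. The reason is that $\log|\omega|$ is the electric potential of the gas. The logarithmic growth of potential fluctuations in two-dimensional plasmas was derived from screening assumptions in [20]. The estimates (12)–(14) prove it for this gas, together with the Gaussian law, uniformly in the size of the box.

The axis in (10) is selected by the infrared regularization, which confines the preimages of the two poles of the sphere to $D$. So (11) is a property of the instanton approximation as regularized in [1, 3]. It does not describe the full model, for whose lattice version a proof of exponential decay has recently been announced [21]. We have not treated an O(3)-invariant infrared regularization or the interaction with anti-instantons.
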